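\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\p}{{\mathfrak{p}}}
\newcommand{\q}{{\mathfrak{q}}}
\newcommand{\m}{{\mathfrak{m}}}
\newcommand{\n}{{\mathfrak{n}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\xx}{{\underline{x}}}
\newcommand{\E}{{\mathrm{E}}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{conj*}{Conjecture}
\newtheorem*{main}{Main Theorem}

\begin{document}

\title{Sharp bounds in a theorem of Huneke and Leuschke}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $R$ be a quotient of an excellent normal ring $S$ by a regular sequence. Theorems of Huneke--Leuschke and of Kimura detect the projectivity of an $R$-module $M$ from the vanishing of $\Ext_R^i(M,M)$ and $\Ext_R^i(M,R)$ in ranges that grow with $\dim S$. We remove the dependence on $S$: with $d=\dim R$, the ranges $1\le i\le\max\{2,d-1\}$ and $1\le i\le\max\{1,2d\}$ suffice. For every $d\ge 2$, neither range can be shortened. Over a local ring, $2d$ may be replaced by $2d-\depth M$, and for $d\ge2$ this is optimal for each value of the depth.
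\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A conjecture of M.~Auslander and I.~Reiten on Artin algebras \cite{AR} has the following counterpart in commutative algebra, considered by Auslander, S.~Ding, and \O.~Solberg \cite{ADS}.

\begin{conj*}[AR]
A finitely generated module $M$ over a commutative Noetherian ring $R$ is projective if $\Ext_R^i(M,M)=\Ext_R^i(M,R)=0$ for all $i>0$.
\end{conj*}

The original, noncommutative conjecture was disproved in a recent preprint \cite{OpenAI}. On the positive side, AR holds for local complete intersections. Over such a ring, $\Ext_R^2(M,M)=0$ already implies $\pd_RM<\infty$; see \cite[Proposition 1.8]{ADS} and \cite[Theorem 4.2]{AvB}.

C.~Huneke and G.~Leuschke \cite{HL} treated Cohen--Macaulay (CM) rings $R=S/(\xx)$, where $\xx$ is a locally regular sequence and $S$ is locally excellent, is locally a complete intersection in codimension one, and either is Gorenstein or contains $\Q$. Their theorem needs only finitely many $\Ext$ modules. A module $M$ of constant rank is projective once $\Ext^i_R(M,M)=0$ for $1\le i\le\dim S$ and $\Ext^i_R(M,R)=0$ for $1\le i\le 2\dim S+1$.

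This result was refined by T.~Araya \cite{Araya}, by H.~Dao, M.~Eghbali, and J.~Lyle \cite{DEL}, and by K.~Kimura, Y.~Otake, and R.~Takahashi \cite{KOT}. The version closest to ours is due to Kimura \cite[Corollary 2.14]{Kimura}. It drops the assumptions on rank, characteristic, and the Gorenstein property, and replaces the CM hypothesis by Serre's condition (S$_2$) on $S$. Its two ranges are
\[
1\le i\le\max\{2,\dim S-1\}\qquad\text{and}\qquad 1\le i\le 2\dim S+1.
\]
In another direction, Lyle \cite{Lyle} has proved AR for graded modules over reduced positively graded Gorenstein algebras, using the vanishing in all degrees.

The ranges above depend on the auxiliary ring $S$, whose dimension may be large even when $R$ is Artinian. We show that $\dim S$ can be eliminated, and we find the optimal ranges in terms of $R$.

Call a local ring \emph{deformable} if its completion is a quotient, by a regular sequence, of a complete local ring $S$ such that $S_\q$ is a complete intersection for every prime $\q$ with $\depth S_\q\le1$. Equivalently, $S$ satisfies (S$_2$) and is a complete intersection in codimension one.

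\begin{main}
Let $R$ be a Noetherian ring of finite dimension $d$. Assume that $R_\p$ is deformable for every prime $\p$ with $\depth R_\p\le 1$. Let $M$ be a finitely generated $R$-module such that
\begin{equation}\label{ranges}
\begin{split}
\Ext_R^i(M,M)&=0\quad\text{for } 1\le i\le\max\{2,d-1\},\\
\Ext_R^i(M,R)&=0\quad\text{for } 1\le i\le\max\{1,2d\}.
\end{split}
\end{equation}
Then $M$ is projective. If $R$ is local and $M\neq0$, then $2d$ may be replaced by $2d-\depth M$ in \eqref{ranges}.
\end{main}

The hypothesis on $R$ holds for the rings of Huneke--Leuschke and of Kimura (Lemma~\ref{covers}). It also allows a different deformation at each prime.

Both ranges are best possible when $d\ge2$. The second remains so even if one keeps the full range $1\le i\le d$ that Huneke and Leuschke impose on $\Ext_R^i(M,M)$.

\begin{thm}\label{sharp}
Let $d\ge2$.
\begin{enumerate}
\item There is an excellent CM normal local domain $R\supseteq\Q$ of dimension $d$ that has, for each $s=0,\dots,d$, a nonfree module $M$ of depth $s$ with
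\begin{align*}
\Ext_R^i(M,M)&=0\quad\text{for }1\le i\le d,\\
\Ext_R^i(M,R)&=0\quad\text{for }1\le i\le 2d-s-1.
\end{align*}
\item There is a Gorenstein local ring $R$ of dimension $d$, a complete intersection in codimension one, that has a nonfree module $M$ with $\Ext_R^i(M,R)=0$ for all $i>0$ and $\Ext_R^i(M,M)=0$ for $1\le i<\max\{2,d-1\}$.
\end{enumerate}
\end{thm}

For an Artinian ring, the Main Theorem involves just three $\Ext$ modules. In this case we can also allow deformations over a singular base, which need not be given by a regular sequence.

\begin{thm}\label{families}
Let $P$ be a complete local ring, and let $S$ be a finite flat $P$-algebra whose closed fiber $R$ is local. Let $\Sigma\subseteq\Spec P$ be the set of primes over which the fiber is not locally a complete intersection. Assume that $\Sigma$ is empty or that $\dim\Sigma\le\dim P-2$. Then every finitely generated $R$-module $M$ with
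\[
\Ext_R^1(M,M)=\Ext_R^2(M,M)=\Ext_R^1(M,R)=0
\]
is free.
\end{thm}

This applies, for example, to every Artinian algebra defined by monomials (Corollary~\ref{monomial}).

We do not remove the hypothesis in codimension one, so AR itself is not settled here. We claim optimality only for $d\ge2$. We also do not know whether the vanishing of $\Ext_R^i(M,M)$ in degrees beyond $d$ would permit a shorter second range for modules of small depth.

Section~\ref{proofs} proves the Main Theorem and Theorem~\ref{families}, and Section~\ref{examples} proves Theorem~\ref{sharp}. The ideas of lifting $M$ to $S$ and of using a trace come from \cite{HL}. The special role of the self-extensions of degree $\depth R-1$ was found in \cite{Araya} and developed in \cite{KOT,Kimura}. We add two things to this method. First, the lifted module gains one vanishing $\Ext$ for each dimension that is gained. Second, we take the trace on a free cover of $M$, with values in local cohomology. This trace is constructed in the appendix.

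All rings are commutative and Noetherian. Modules are finitely generated, apart from those arising from \v Cech complexes. We write $M^*=\Hom_R(M,R)$ and put $\depth 0=\infty$. Over a local ring, $M_j$ denotes the $j$th syzygy in the minimal free resolution of $M$, so that $M_0=M$. We say that an $R$-module $M$ \emph{satisfies $\E(a,b)$} if $\Ext_R^i(M,M)=0$ for $1\le i\le a$ and $\Ext_R^i(M,R)=0$ for $1\le i\le b$.

\section{Proof of the Main Theorem}\label{proofs}

We first compare our hypothesis with the earlier ones. We use Avramov's theorem \cite{Avramov}: the target of a flat local homomorphism is a complete intersection if and only if the source and the closed fiber are.

\begin{lemma}\label{covers}
Let $R=S/(\xx)$, where $S$ is locally excellent and locally a complete intersection in codimension one. Suppose that at each prime containing $\xx$, the sequence $\xx$ is regular and the localization of $S$ satisfies {\rm(S$_2$)}. Then $R_\p$ is deformable for every prime $\p$ of $R$.
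\end{lemma}

\begin{proof}
We may assume that $S$ is local and that $\p$ is maximal. Let $\q'$ be a prime of $\widehat S$ with $\depth\widehat S_{\q'}\le1$, and let $\q$ be its contraction to $S$. Then $\depth S_\q\le1$. By (S$_2$), $\q$ has height at most one, so $S_\q$ is a complete intersection. The closed fiber of $S_\q\to\widehat S_{\q'}$ is regular, so $\widehat S_{\q'}$ is a complete intersection as well.
\end{proof}

If $R$ is CM, as in \cite{HL}, then the condition (S$_2$) in the lemma is automatic.

\begin{lemma}\label{change}
Let $(S,\n)$ be a local ring, $N$ an $S$-module, and $x\in\n$ a nonzerodivisor on $S$ and on $N$. Put $\overline S=S/(x)$ and $\overline N=N/xN$.
\begin{enumerate}
\item For a prime $\q$ containing $x$, the $S_\q$-module $N_\q$ is free if and only if the $\overline S_\q$-module $\overline N_\q$ is free.
\item If $\overline N$ satisfies $\E(a,b)$ over $\overline S$, then $N$ satisfies $\E(a,b)$ over $S$.
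\item If, in {\rm(2)}, $a,b\ge1$ and $N$ is locally free on the punctured spectrum, then $N$ satisfies $\E(a+1,b+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimal free resolution of $N_\q$ reduces modulo $x$ to one of $\overline N_\q$, which proves (1). For $X=N$ or $X=S$ there is an exact sequence
\begin{multline*}
\Ext_S^i(N,X)\xrightarrow{\ x\ }\Ext_S^i(N,X)\longrightarrow\Ext^i_{\overline S}(\overline N,X/xX)\\
\longrightarrow\Ext_S^{i+1}(N,X)\xrightarrow{\ x\ }\Ext_S^{i+1}(N,X).
\end{multline*}
Suppose that the middle term is zero. Then $\Ext_S^i(N,X)=0$ by Nakayama's lemma, which gives (2). Moreover, $x$ acts injectively on $\Ext_S^{i+1}(N,X)$. In the situation of (3) this module has finite length, so it is zero.
\end{proof}

The next lemma is the reason that $\dim S$ does not appear in the Main Theorem.

\begin{lemma}\label{lift}
Let $(S,\n)$ be a complete local ring, $\xx$ a regular sequence in $\n$, and $R=S/(\xx)$. Let $M$ be a nonfree $R$-module that is locally free on the punctured spectrum and satisfies $\E(a,b)$, where $a\ge2$ and $b\ge1$. Then there are an integer $e\ge0$, a prime $\q$ of $S$, and an $S_\q$-module $L$ such that
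\begin{enumerate}
\item $L$ is not free, but is locally free on the punctured spectrum of $S_\q$;
\item $L$ satisfies $\E(a+e,b+e)$;
\item $\dim S_\q\le\dim R+e$ and $\depth L\ge\depth M+e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \cite[Proposition 1.6]{ADS}. It states that if $x$ is a nonunit nonzerodivisor in a complete local ring $T$, then a $T/(x)$-module with no self-extensions of degree two has the form $N/xN$ for a $T$-module $N$ on which $x$ is a nonzerodivisor. By Lemma~\ref{change}(2), this can be applied repeatedly. We obtain an $S$-module $N$ such that $\xx$ is $N$-regular and $N/\xx N\cong M$.

Let $c$ be the length of $\xx$, and let $V(J)$ be the nonfree locus of $N$. Lemma~\ref{change}(1) shows that $V(J)\cap V(\xx)=\{\n\}$. Hence $z=\dim S/J$ is at most $c$. Put $e=c-z$.

By prime avoidance, the ideal $(\xx)$ has minimal generators $x_1,\dots,x_c$ of which the first $z$ form a system of parameters of $S/J$. Indeed, for $i\le z$, choose $x_i\in(\xx)$ outside $\n(\xx)+(x_1,\dots,x_{i-1})$ and outside the minimal primes of $J+(x_1,\dots,x_{i-1})$. These primes are not maximal, so none of them contains $(\xx)$. Koszul homology does not depend on the choice of minimal generators, so the new sequence is again regular on $S$ and on $N$.

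The nonfree locus of $N/(x_1,\dots,x_j)N$ over $S/(x_1,\dots,x_j)$ is $V(J)\cap V(x_1,\dots,x_j)$. For $j\ge z$ this is the closed point. We now pass from $j=c$ down to $j=0$, using Lemma~\ref{change}(3) in the first $e$ steps and Lemma~\ref{change}(2) in the remaining $z$ steps. It follows that $N$ satisfies $\E(a+e,b+e)$.

Choose a minimal prime $\q$ of $J$ with $\dim S/\q=z$, and set $L=N_\q$. Then (1) and (2) hold. Finally,
\[
\dim S_\q\le\dim S-z=\dim R+e,
\]
and the standard inequality $\depth N\le\depth N_\q+\dim S/\q$ gives
\[
\depth L\ge\depth N-z=\depth M+e.\qedhere
\]
\end{proof}

Lemma~\ref{lift} reduces the Main Theorem to the following statement.

\begin{thm}\label{punctured}
Let $(R,\m,k)$ be a local ring of dimension $n$ and depth $t\ge2$. Let $M$ be a nonzero $R$-module that is locally free on the punctured spectrum. If
\[
\Ext_R^{t-1}(M,M)=0\quad\text{and}\quad\Ext_R^i(M,R)=0\ \text{ for }t\le i\le 2n-\depth M,
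\]
then $\pd_RM<\infty$.
\end{thm}

For a maximal Cohen--Macaulay (MCM) module over a CM ring, the hypothesis involves only $\Ext_R^{n-1}(M,M)$ and $\Ext_R^n(M,R)$. Related criteria for modules that are locally free on the punctured spectrum are \cite[Corollary 10]{Araya}, \cite[Proposition 2.8]{Kimura}, and \cite[Corollary A.7]{CDKMS}. The proof needs two preliminary steps.

\begin{lemma}\label{shift}
Let $R$ be local, $t\ge2$, and $j\ge0$. Suppose that $\Ext_R^{t-1}(M,M)=0$ and that $\Ext_R^i(M,R)=0$ for $t\le i\le t+j$. Then $\Ext_R^t(M_j,M_{j+1})=0$.
\end{lemma}

\begin{proof}
The sequences $0\to M_{l+1}\to F_l\to M_l\to0$, with $F_l$ free, give exact sequences
\[
\Ext_R^{t+l-1}(M,M_l)\longrightarrow\Ext_R^{t+l}(M,M_{l+1})\longrightarrow\Ext_R^{t+l}(M,F_l).
\]
By induction on $l$, the middle term is zero for $0\le l\le j$. For $l=j$ it is isomorphic to $\Ext_R^t(M_j,M_{j+1})$.
\end{proof}

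\begin{prop}\label{jump}
Let $(R,\m,k)$ be a local ring of depth $t\ge2$. Let $M$ be locally free on the punctured spectrum, with $\depth M\ge t$. If $\Ext_R^t(M,M_1)=0$, then $\depth M_1>t$.
\end{prop}

\begin{proof}
Let $0\to M_1\to F\to M\to0$ be the minimal free cover. Then $\depth M_1\ge t$. By Proposition~\ref{tracezero}, the composite
\[
\Ext_R^t(k,M_1)\longrightarrow\Ext_R^t(k,F)\longrightarrow H^t_\m(F)
\]
is zero. The first map is injective because $\Ext_R^{t-1}(k,M)=0$, and the second is injective by Lemma~\ref{socle}. Therefore $\Ext_R^t(k,M_1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{punctured}]
Put $s=\depth M$ and $j=\max\{t-s,0\}$. All syzygies of $M$ are locally free on the punctured spectrum, and $\depth M_l\ge t$ for $l\ge j$.

Suppose first that $t=n$. Then $t+j=2n-s$, so Lemma~\ref{shift} gives $\Ext_R^t(M_j,M_{j+1})=0$. By Proposition~\ref{jump}, $\depth M_{j+1}>n$. Thus $M_{j+1}=0$.

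Now suppose that $t<n$. Then
\[
t+j+1=\max\{2t-s+1,\,t+1\}\le 2n-s,
\]
because $s\le n$. So Lemma~\ref{shift} and Proposition~\ref{jump} apply to both $M_j$ and $M_{j+1}$. They show that $M_{j+1}$ and $M_{j+2}$ have depth greater than $t$. The same is then true of the free module in the exact sequence
\[
0\to M_{j+2}\to F_{j+1}\to M_{j+1}\to0.
\]
Hence $F_{j+1}=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Write the hypothesis as $\E(a,b)$. Thus $a=\max\{2,d-1\}$, and $b$ is $\max\{1,2d\}$ or, in the local case, $\max\{1,2d-\depth M\}$.

Suppose that $M$ is not projective. Let $\p$ be minimal in its nonfree locus, and put $h=\dim R_\p$ and $s=\depth M_\p$. Then
\begin{equation}\label{ab}
h-1\le a\qquad\text{and}\qquad 2h-s\le b.
\end{equation}
In the local case, the second inequality follows from $h\le d-\dim R/\p$ and $s\ge\depth M-\dim R/\p$.

We choose a local ring $A$, an $A$-module $L$, and an integer $e\ge0$ as follows. If $\depth R_\p\ge2$, take $A=R_\p$, $L=M_\p$, and $e=0$. Otherwise write $\widehat{R_\p}=S/(\xx)$ as in the definition of a deformable ring. The completion of $M_\p$ is nonfree, is locally free on the punctured spectrum, and satisfies $\E(a,b)$. Apply Lemma~\ref{lift} to it, and take $A=S_\q$.

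In both cases, $L$ is nonfree, is locally free on the punctured spectrum, and satisfies $\E(a+e,b+e)$. Also $\dim A\le h+e$ and $\depth L\ge s+e$. Put $t=\depth A$.

If $t\le1$, then $A$ is a complete intersection, and $\Ext_A^2(L,L)=0$ gives $\pd_AL<\infty$ by \cite[Theorem 4.2]{AvB}. If $t\ge2$, then \eqref{ab} yields
\begin{gather*}
t-1\le h+e-1\le a+e,\\
t\le 2\dim A-\depth L\le 2(h+e)-(s+e)\le b+e.
\end{gather*}
So $\pd_AL<\infty$ by Theorem~\ref{punctured}.

In either case $r=\pd_AL$ satisfies $1\le r\le t\le b+e$, so $\Ext_A^r(L,A)=0$. This is impossible: the last map in the minimal free resolution of $L$ has entries in the maximal ideal, so its dual is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{families}]
If $\Sigma$ is empty, then $R$ is a complete intersection and the Main Theorem applies. So assume that $\Sigma\ne\emptyset$. The locus where a flat morphism of finite type has complete intersection fibers is open \cite[\S19.3]{EGA}. Since $S$ is finite over $P$, it follows that $\Sigma=V(J)$ for an ideal $J$.

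Lift a system of parameters of $P/J$ to $P$. The quotient of $P$ by these elements has dimension at least two, so they lie in a prime $\p$ with $\dim P/\p=2$. The set $V(\p)$ meets $\Sigma$ only in the closed point. Let $P'$ be the normalization of $P/\p$. It is a two-dimensional complete normal local domain, finite over $P$, and in particular it is CM.

Let $S'$ be a local factor of $S\otimes_PP'$. Its closed fiber $R'$ is faithfully flat over $R$. It is therefore enough to show that $M'=M\otimes_RR'$, which satisfies $\E(2,1)$, is free.

The ring $S'$ is finite and flat over $P'$, hence complete and CM. A prime of $S'$ of height at most one lies over a nonmaximal prime of $P'$. At that prime, $P'$ is regular and the fiber is locally a complete intersection. So $S'$ is a complete intersection in codimension one. Let $y_1,y_2$ be a system of parameters of $P'$, and put
\[
A=P'/(y_1,y_2),\qquad B=S'/(y_1,y_2)S'.
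\]
Then $B$ is a deformable Artinian local ring, flat over $A$, with closed fiber $R'$.

Factor the map from $A$ to its residue field into surjections whose kernels have length one. At each stage, the obstruction to extending a flat deformation of $M'$ lies in $\Ext^2_{R'}(M',M')$ \cite[IV.3.1.5]{Illusie}, which is zero. Hence there is a $B$-module $N$, flat over $A$, with $N\otimes_BR'\cong M'$.

By flatness, a free resolution of $N$ over $B$ reduces to one of $M'$ over $R'$. Thus $\Ext_B^i(N,X)\cong\Ext_{R'}^i(M',X)$ for every $R'$-module $X$. Also by flatness, $N$ has a finite filtration with factors $M'$, and $B$ has one with factors $R'$. Therefore $N$ satisfies $\E(2,1)$ over $B$. The Main Theorem with $d=0$ shows that $N$ is free, and so $M'$ is free.
\end{proof}

\begin{cor}\label{monomial}
Let $R=k[x_1,\dots,x_n]/I$ be Artinian, where $k$ is a field and $I$ is a proper monomial ideal. Every $R$-module satisfying $\E(2,1)$ is free.
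\end{cor}

\begin{proof}
We use Hartshorne's distraction of $I$ \cite{Hartshorne}. Choose $m$ such that $x_i^m\in I$ for all $i$. Let $P$ be the power series ring over $k$ in variables $u_{ij}$, where $1\le i\le n$ and $1\le j\le m$, and put $u_{ij}=0$ for $j>m$. The polynomials
\[
f_\alpha=\prod_{i=1}^n\prod_{j=1}^{\alpha_i}(x_i-u_{ij}),\qquad\alpha\in\mathbb N^n,
\]
form a $P$-basis of $P[x_1,\dots,x_n]$. If $\epsilon_i$ is the $i$th unit vector, then $x_if_\alpha=f_{\alpha+\epsilon_i}+u_{i,\alpha_i+1}f_\alpha$. So the $f_\alpha$ with $x^\alpha\in I$ span an ideal. The quotient $S$ is finite and free over $P$, with closed fiber $R$.

Let $\p$ be a prime of $P$ of height at most one. It contains at most one of the differences $u_{ij}-u_{ij'}$ with $j<j'\le m$. In the fiber over $\p$, every $x_i$, with at most one exception, is therefore a root of a product of distinct linear factors. Each local ring of this fiber is then generated by one element over the residue field of $\p$, so it is a complete intersection. Now apply Theorem~\ref{families}.
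\end{proof}

\section{Sharpness of the Bounds}\label{examples}

The examples come from Veronese rings. Fix $d\ge2$ and $n\ge2$, and let $T=\Q[x_1,\dots,x_d]$. Let $R$ be the localization of $\bigoplus_iT_{in}$ at its homogeneous maximal ideal. For $r\in\mathbb Z$, let $L_r$ be the corresponding localization of $\bigoplus_{i\equiv r\ (\mathrm{mod}\ n)}T_i$.

Each $L_r$ is an MCM $R$-module, since it is a direct summand of the localization of $T$. After $x_i^n$ is inverted, $R$ becomes regular and $L_r$ becomes free with basis $x_i^r$. Thus $R$ is an excellent CM normal local domain, and the multiplication maps $L_r\otimes_RL_{r'}\to L_{r+r'}$ are isomorphisms on the punctured spectrum. It follows that $L_r^*\cong L_{-r}$, since both sides are reflexive. The canonical module is $\omega=L_{-d}$ \cite[Corollary 3.1.3]{GW}. The module $L_1$ has rank one and needs $d$ generators, so it is not free.

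We compute $\Ext$ by dualizing a tensor product, as is done for $\Ext_R^i(\omega,R)$ in \cite{ABS}.

\begin{lemma}\label{veronese}
We have $\Ext_R^i(L_r,L_{r'})=0$ for $1\le i\le d-2$. If the multiplication map $L_r\otimes_RL_{-d-r'}\to L_{r-r'-d}$ is surjective, then also $\Ext_R^{d-1}(L_r,L_{r'})=0$.
\end{lemma}

\begin{proof}
Put $Y=L_r\otimes_R^{\mathbf L}L_{-d-r'}$. Since $L_{r'}\simeq\RHom_R(L_{-d-r'},\omega)$, adjunction gives $\Ext_R^i(L_r,L_{r'})\cong\Ext_R^i(Y,\omega)$.

Let $K$ be the cone of the multiplication map $Y\to L_{r-r'-d}$. Its homology modules have finite length and vanish in negative degrees, and $H_0(K)$ is the cokernel of multiplication. As $L_{r-r'-d}$ is MCM, we have $\Ext_R^i(Y,\omega)\cong\Ext_R^{i+1}(K,\omega)$ for $i\ge1$. By local duality, the last module is the Matlis dual of $H_{i+1-d}(K)$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
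(1) Take $n=d+1$, so that $\omega=L_1$. The map $L_1\otimes_RL_1\to L_2$ is surjective because $n\ge3$. Lemma~\ref{veronese} gives
\begin{equation}\label{omega}
\begin{split}
\Ext_R^i(\omega,R)&=0\quad\text{for }1\le i\le d-1,\\
\Ext_R^i(\omega^*,R)&=0\quad\text{for }1\le i\le d-2.
\end{split}
\end{equation}

We now form cosyzygies of $\omega$, following \cite{AB}. Let $G$ be a minimal free resolution of $\omega^*$. By reflexivity of $\omega$ and the second line of \eqref{omega}, the sequence
\[
0\longrightarrow\omega\longrightarrow G_0^*\longrightarrow G_1^*\longrightarrow\cdots\longrightarrow G_{d-1}^*
\]
is exact. Put $X_0=\omega$. For $1\le j\le d$, let $X_j$ be the cokernel of the map into $G_{j-1}^*$. We obtain exact sequences
\begin{equation}\label{cosyz}
0\longrightarrow X_{j-1}\longrightarrow G_{j-1}^*\longrightarrow X_j\longrightarrow0.
\end{equation}
Exactness of the augmented complex $G\to\omega^*\to0$ shows that the dual map $G_{j-1}\to X_{j-1}^*$ is surjective. Hence $\Ext_R^1(X_j,R)=0$, while $\Ext_R^{i+1}(X_j,R)\cong\Ext_R^i(X_{j-1},R)$ for $i\ge1$. Starting from \eqref{omega}, induction gives
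\begin{equation}\label{XR}
\Ext_R^i(X_j,R)=0\quad\text{for }1\le i\le d+j-1.
\end{equation}

Let $1\le i\le d$. By \eqref{XR}, each of the connecting maps
\[
\Ext_R^i(X_j,X_j)\to\Ext_R^{i+1}(X_j,X_{j-1})\to\cdots\to\Ext_R^{i+j}(X_j,\omega)
\]
coming from \eqref{cosyz} is injective. The last module is $\Ext_R^i(\omega,\omega)=0$. Thus $X_j$ satisfies $\E(d,d+j-1)$.

The module $X_j$ is not free, because $\omega$ is a $j$th syzygy of it. By \eqref{cosyz}, its depth is at least $d-j$. If the depth were larger, then $2d-\depth X_j\le d+j-1$, and the Main Theorem would make $X_j$ free. So $\depth X_j=d-j$, and $M=X_{d-s}$ has the required properties.

(2) Here well-known examples suffice. For $d\ge3$, take $n=d$, so that $R$ is Gorenstein, and let $M=L_1$; compare \cite{Iyama}. Since $M$ is MCM, $\Ext_R^i(M,R)=0$ for all $i>0$. Lemma~\ref{veronese} gives $\Ext_R^i(M,M)=0$ for $1\le i\le d-2$.

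For $d=2$, take $R=\Q[[x,y,z]]/(xy)$ and $M=R/(x)$. This module is MCM and not free. The differentials of its minimal resolution are alternately $x$ and $y$. Since $y$ is a nonzerodivisor on $M$, we get $\Ext_R^1(M,M)=0$.
\end{proof}

\appendix
\section{A Trace with Values in Local Cohomology}

Let $(R,\m,k)$ be a local ring. Let $C$ be the \v Cech complex on a set of generators of $\m$, so that $C^0=R$ and $H^i(C\otimes X)=H^i_\m(X)$ for a module $X$. Tensor products are over $R$. Let $C^+$ be the subcomplex of $C$ in positive degrees. Its terms are finite sums of modules $R_f$ with $f\in\m$. For every complex $Y$ there is a long exact sequence
\begin{equation}\label{cech}
\cdots\to H^i(C^+\otimes Y)\to H^i(C\otimes Y)\to H^i(Y)\to H^{i+1}(C^+\otimes Y)\to\cdots.
\end{equation}
If $Y_f$ is exact for every $f\in\m$, then $C^+\otimes Y$ is exact.

Let $G$ be the minimal free resolution of $k$, with $G_0=R$. For a module $X$, the cohomology of $\Hom_R(G,X)$ is killed by $\m$. So \eqref{cech} identifies $\Ext_R^i(k,X)$ with $H^i(C\otimes\Hom_R(G,X))$. Projection onto degree zero is a chain map $\Hom_R(G,X)\to X$. It induces a map
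\[
\rho_X^i\colon\Ext_R^i(k,X)\longrightarrow H^i_\m(X),
\]
which is natural in $X$.

\begin{lemma}\label{socle}
If $\depth X\ge t$, then $\rho_X^t$ is injective.
\end{lemma}

\begin{proof}
Let $Y$ be the kernel of the projection $\Hom_R(G,X)\to X$. Its terms are finite sums of copies of $X$ and lie in degrees at least one. Since $H^p_\m(X)=0$ for $p<t$, the first-quadrant double complex $C\otimes Y$ has no cohomology in total degrees at most $t$. The kernel of $\rho^t_X$ is an image of $H^t(C\otimes Y)$, so it is zero.
\end{proof}

The trace used below is the ordinary trace of a matrix. For this reason no assumption on rank or characteristic is needed.

\begin{prop}\label{tracezero}
Let $M$ be locally free on the punctured spectrum, with minimal free cover
\[
0\longrightarrow M_1\xrightarrow{\ \iota\ }F_0\xrightarrow{\ \pi\ }M\longrightarrow0.
\]
If $\Ext_R^i(M,M_1)=0$ for some $i$, then the composite
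\[
\Ext_R^i(k,M_1)\xrightarrow{\ \iota_*\ }\Ext_R^i(k,F_0)\xrightarrow{\ \rho^i_{F_0}\ }H^i_\m(F_0)
\]
is zero.
\end{prop}

\begin{proof}
Extend the cover to a minimal free resolution $F$ of $M$, and put $Y=\Hom_R(F,M_1)$. Define a chain map $\tau\colon Y\to R$ by
\[
\tau(\varphi)=\tr(\iota\varphi)\qquad\text{for }\varphi\in\Hom_R(F_0,M_1),
\]
and by zero in positive degrees. We first show that
\begin{equation}\label{tauzero}
H^i(C\otimes\tau)\colon H^i(C\otimes Y)\longrightarrow H^i_\m(R)\quad\text{is zero.}
\end{equation}

Let $Z\cong\Hom_R(M,M_1)$ be the subcomplex of $Y$ consisting of the cocycles of degree zero, and let $f\in\m$. As $M_f$ is projective, the inclusion $Z_f\to Y_f$ is a quasi-isomorphism. Hence so is $C^+\otimes Z\to C^+\otimes Y$.

At a nonmaximal prime $\p$, the cover splits as a sum of free modules, $(F_0)_\p\cong(M_1)_\p\oplus M_\p$. For $g\colon M\to M_1$, the endomorphism $\iota g\pi$ has zero diagonal blocks with respect to this decomposition, so its trace is zero in $R_\p$. Thus $\tau_f$ vanishes on $Z_f$ for all $f\in\m$, and $C^+\otimes\tau$ vanishes on $C^+\otimes Z$. Consequently $H^i(C^+\otimes\tau)=0$. Since $H^i(Y)=0$ by hypothesis, the map $H^i(C^+\otimes Y)\to H^i(C\otimes Y)$ in \eqref{cech} is surjective. This proves \eqref{tauzero}.

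Now let $\lambda\colon F_0\to R$ be any linear form. Because $M_1\subseteq\m F_0$, it induces a map $M\to k$, and so it extends to a chain map $F\to G$. Composition with this chain map gives
\[
\lambda^\sharp\colon\Hom_R(G,M_1)\longrightarrow Y.
\]
For $u\in M_1=\Hom_R(G_0,M_1)$, the endomorphism $\iota\lambda^\sharp(u)$ of $F_0$ is $v\mapsto\lambda(v)\iota(u)$. Its trace is $\lambda(\iota(u))$. Therefore $\tau\lambda^\sharp$ is the projection $\Hom_R(G,M_1)\to M_1$ followed by $\lambda\iota$. Applying $H^i(C\otimes-)$ and using \eqref{tauzero}, we obtain
\[
H^i_\m(\lambda)\circ\rho^i_{F_0}\circ\iota_*=H^i_\m(\lambda\iota)\circ\rho^i_{M_1}=0.
\]
Letting $\lambda$ run through the coordinate functions of $F_0$ gives $\rho^i_{F_0}\circ\iota_*=0$.
\end{proof}

\end{document}
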